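# Optimal Berry–Esseen bounds for Chatterjee's correlation coefficient under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auddy, Deb and Nandy bounded the distance between Chatterjee's rank correlation $\xi_n$ and a normal law for smooth alternatives close to independence. Later limit theorems allow general dependence, but concern a fixed distribution and give no rate. We prove that, for every bivariate law, the Kolmogorov and Wasserstein distances from the standardized $\xi_n$ to the normal law are at most $C/(n\,\mathrm{sd}(\xi_n))$. For a continuous response the constant is absolute and the bound is optimal. In that case we also show the following. (a) The distances are at most $Cn^{-1/2}(1-\xi)^{-9/8}$, where $\xi$ is the population coefficient, and asymptotic normality holds uniformly over $\{\xi\le 1-\delta_n\}$ if and only if $n^{4/9}\delta_n\to\infty$. (b) The mean of $\xi_n$ is a low-pass filtered version of $\xi$, up to $O(1/n)$. This determines the power of Chatterjee's independence test to within $O(n^{-1/2})$, uniformly over all alternatives. The proofs combine exchangeable pairs, a pathwise representation of sums over neighbouring points, and a Hardy inequality.

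## 1 Introduction

Let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\ge2$, be i.i.d. with law $P$, and let the law $\mu$ of $Y_1$ be non-degenerate. Sort the pairs by their $X$-values, breaking ties at random, and let $Y_{(i)}$ be the $i$-th response in this order. With $r_i=\#\{j:Y_j\le Y_{(i)}\}$ and $l_i=\#\{j:Y_j\ge Y_{(i)}\}$, Chatterjee's coefficient [6] is
$$\xi_n=1-\frac{n\sum_{i<n}|r_{i+1}-r_i|}{2\sum_i l_i(n-l_i)}.$$
We set $\xi_n=0$ if all responses coincide. For continuous $\mu$ the formula reduces to $1-3\sum_{i<n}|r_{i+1}-r_i|/(n^2-1)$. The coefficient estimates the Dette–Siburg–Stoimenov measure [9]
$$\xi=\xi(P)=\frac{\int \operatorname{Var}\big(\mathbb P(Y\ge t\mid X)\big)\,\mu(dt)}{\int \operatorname{Var}\big(\mathbf 1\{Y\ge t\}\big)\,\mu(dt)},$$
which is $0$ exactly under independence and $1$ exactly when $Y$ is a function of $X$.

Power calculations need a normal approximation that remains valid when $P$ changes with $n$. Auddy, Deb and Nandy [1] gave one for $\xi\to0$, under Hölder and moment conditions. We remove these conditions, cover the whole range of dependence, and obtain the optimal rate.

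### 1.1 Problem setup and summary of main contributions

Replacing $X$ by its randomized probability integral transform implements the tie-breaking and leaves $\xi$ unchanged. So we take $X$ uniform on $[0,1)$, and write $P_x$ for the law of $Y$ given $X=x$. When $\mu$ is continuous we likewise take $Y$ uniform, and define
$$a_t(x)=P_x[0,t]-t,\qquad \xi^{(j)}=6\int_0^1\Big|\int_0^1a_t(x)e^{-2\pi \mathrm i jx}dx\Big|^2dt .$$
Then $\xi^{(0)}=0$, and $\xi=\sum_j\xi^{(j)}$ by Parseval's identity. The part of this sum that $\xi_n$ responds to is
$$\theta_n=\theta_n(P)=\sum_{j\ne0}\frac{\xi^{(j)}}{1+(2\pi j/n)^2}\in[0,\xi].\tag{1.1}$$
For fixed $P$ we have $\theta_n\uparrow\xi$. Our contributions are as follows.

*A Berry–Esseen bound for every law.* Theorem 2.1 bounds the distance to normality by $C/(n\,\mathrm{sd}(\xi_n))$. It allows ties, singular laws and functional dependence.

*The exact range of asymptotic normality.* Theorem 2.2 turns this into bounds in terms of $\xi$ and $\theta_n$. Theorem 2.3 shows that their exponents cannot be improved.

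*The exact power function.* Theorem 2.4 shows that the power of the independence test depends on $P$ only through $\sqrt n\,\theta_n$, up to a uniform error $O(n^{-1/2})$. Theorem 4.1 determines when $\theta_n$ may be replaced by $\xi$.

### 1.2 Comparison with existing literature

For $\xi>0$, Theorem 2.1 of [1] gives a bias bound $C(n^{-1}+b_n)$. It also bounds the Wasserstein distance from $\sqrt n(\xi_n-\xi)/\sqrt{2/5}$ to normality by
$$Cn^{-1/2}+C\big(\xi+\sqrt{n\log n}\,b_n\big)^{1/2}.\tag{1.2}$$
Here $b_n\ge(\log n)^2/n$ depends on the assumed smoothness and moments, so (1.2) is never of smaller order than $n^{-1/4}$.

Lin and Han [13] proved asymptotic normality around the mean for each fixed continuous law under which $Y$ is not a function of $X$. Kroll [11] removed the continuity assumption, and Chhaibi, Gamboa and Pellegrini [8] developed a martingale approach. These are limit theorems without a uniform rate. Under independence, Liu, Shao and Xu [14] obtained the rate $n^{-1/2}$ as part of a moderate deviation theorem. Cai, Guo and Zhu [4] computed the local power of related graph tests along smooth copula paths. We know of no earlier $n^{-1/2}$ bound under dependence.

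Several ingredients are borrowed.

- The statistic that approximates $\xi_n$ in Lemma A.1 is the Hájek representation of [13]; we need a uniform bound on the increments of the error.
- The expression of the bias as a negative quadratic variation has a counterpart in [8].
- Exchangeable pairs with an antisymmetric function are used as in [5]. The monotonicity argument for the Kolmogorov distance is due to Shao and Zhang [16] and Zhang [17].
- Our antisymmetric function is modelled on the Clark–Ocone formula for Poisson processes [12], which was combined with Stein's method in [15].

Bounds of order $1/\mathrm{sd}$ with no assumption on variance growth are known for uniformly elliptic Markov chains [10].

### 1.3 Organization

Section 2 states the main results, Section 3 gives examples, and Section 4 treats inference on $\xi$. The proofs are in Appendices A–D. Throughout, $c$ and $C$ are positive constants, absolute unless a subscript says otherwise.

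## 2 Normal approximation and exact power for independence testing

**Definition 2.1.** For a random variable $T$ with distribution function $F_T$, let
$$d_K(T)=\sup_x|F_T(x)-\Phi(x)|,\qquad d_W(T)=\int|F_T(x)-\Phi(x)|\,dx,\qquad \mathfrak D(T)=d_K(T)+d_W(T).$$

Put $\sigma_n=n\,\mathrm{sd}(\xi_n)$ and $W_n=(\xi_n-\mathbb E\xi_n)/\mathrm{sd}(\xi_n)$, with $W_n=0$ if $\sigma_n=0$. Let $\beta=\mathbb P(Y_2<Y_1\le Y_3)>0$. Note that $\beta=1/6$ whenever $\mu$ is continuous.

**Theorem 2.1.** *For every $P$ and every $n\ge2$,*
$$\mathfrak D(W_n)\le \frac{C_\beta}{\sigma_n}.$$

From here to the end of Section 4, $\mu$ is continuous. Nothing else is assumed about $P$.

**Theorem 2.2.** *For every $P$ and every $n\ge 2$:*

*(i)* $|\mathbb E\xi_n-\theta_n|\le C/n$;

*(ii)* $\displaystyle\mathfrak D\Big(\frac{\sqrt n(\xi_n-\theta_n)}{\sqrt{2/5}}\Big)\le C\big(n^{-1/2}+\theta_n\big)$;

*(iii)* $\displaystyle\mathfrak D(W_n)\le \frac C{\sqrt n}\min\big\{(1-\xi)^{-9/8},\,(1-\theta_n)^{-3/2}\big\}$.

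**Remark 2.1.** Centring at $\xi$ in (ii) adds $C\sqrt n(\xi-\theta_n)$ to the bound, and (i) shows that this term is unavoidable. Under the assumptions of [1], their bias bound and (i) give $\xi-\theta_n=O(b_n)$. So (1.2) improves to $O(n^{-1/2}+\xi+\sqrt n\,b_n)$, in both distances.

**Theorem 2.3 (Sharpness).**

*(i) Under independence, $\liminf_n\sqrt n\min\{d_K(W_n),d_W(W_n)\}>0$.*

*(ii) There are fixed laws with arbitrarily small $\xi>0$ for which the left side of Theorem 2.2(ii) has lower limit at least $c\,\xi$.*

*(iii) For each $s\ge3$ there is a sequence of laws with $\sigma_n\to s$ and $\liminf_n\min\{d_K(W_n),d_W(W_n)\}\ge c/s$.*

*(iv) For any sequence $\delta_n\in(0,1]$,*
$$\sup_{P:\ \xi\le1-\delta_n}\mathfrak D(W_n)\to0\iff n^{4/9}\delta_n\to\infty,\qquad \sup_{P:\ \theta_n\le1-\delta_n}\mathfrak D(W_n)\to0\iff n^{1/3}\delta_n\to\infty .$$

**Remark 2.2.** Parts (i) and (iv) match Theorem 2.2(iii) at both ends of its range. We do not claim a matching lower bound at each intermediate value of $1-\xi$, nor do we classify the limit laws when $\sigma_n$ stays bounded.

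Chatterjee's test of independence rejects when $\sqrt n\,\xi_n\ge z_\alpha\sqrt{2/5}$, where $z_\alpha=\Phi^{-1}(1-\alpha)$. Let $\mathrm{pow}_n(P)$ be its rejection probability.

**Theorem 2.4.** *For each $\alpha\in(0,1)$,*
$$\sup_P\Big|\mathrm{pow}_n(P)-\Phi\big(\sqrt{5n/2}\;\theta_n(P)-z_\alpha\big)\Big|\le \frac{C_\alpha}{\sqrt n}.$$

Thus, along any sequence of laws, the power tends to $1$ if and only if $\sqrt n\,\theta_n\to\infty$. It tends to $\alpha$ if and only if $\sqrt n\,\theta_n\to0$. No alternative has power below $\alpha-C_\alpha n^{-1/2}$.

## 3 Applications

### 3.1 Mixture alternatives

Let $G$ be any law with continuous second marginal and $\xi(G)>0$. Let $P=(1-p_n)G_X\otimes G_Y+p_nG$. Mixing multiplies $a_t$ by $p_n$, so $\theta_n(P)=p_n^2\theta_n(G)\sim p_n^2\xi(G)$. If $n^{1/4}p_n\to c_0\in[0,\infty]$, the power therefore tends to $\Phi(\sqrt{5/2}\,c_0^2\xi(G)-z_\alpha)$. This extends [1, Corollary 3.1] to $G$ without a density, smoothness or moments.

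### 3.2 Oscillating alternatives

For an integer $m\ge1$ and $0<p\le1/2$, consider the density
$$1+2p\cos(2\pi mx)\cos(\pi y)\quad\text{on }[0,1]^2.\tag{3.1}$$
Here $a_t(x)=2p\cos(2\pi mx)\sin(\pi t)/\pi$. Hence $\xi=6p^2/\pi^2$ and $\theta_n=\xi/(1+(2\pi m/n)^2)$, and the detection boundary is $p\asymp n^{-1/4}\max(1,m/n)$.

### 3.3 Noiseless alternatives

Let $Y=mX \bmod 1$, so that $\xi=1$. The nonzero terms of (1.1) have $\xi^{(jm)}=3/(\pi j)^2$, $j\ne0$. Thus $\theta_n\sim n^2/(60m^2)$ when $m/n\to\infty$, and the test is consistent if and only if $m=o(n^{5/4})$. This quantifies the observation of Bücher and Dette [3] that the test can be powerless when $\xi=1$.

Also $1-\theta_n\ge c\min(1,m/n)$, so $W_n$ is asymptotically normal whenever $m/n^{2/3}\to\infty$. Perfect dependence is excluded from the normal limit in [13].

## 4 Inference on the degree of association

For $0<\eta\le1/2$ and $L>0$, let $\mathcal H(\eta,L)$ be the set of laws for which some nondecreasing $g$ with values in $[0,1]$ satisfies
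$$\int_0^1\big(a_t(x)-a_t(x')\big)^2dt\le L^2|g(x)-g(x')|^{2\eta}\quad\text{for all }x,x'.$$

**Theorem 4.1.**

*(1) For every $P$ and $t>0$, $\ \mathbb P(\xi_n\ge\xi+C/n+t/\sqrt n)\le e^{-ct^2}$.*

*(2) $c_Ln^{-2\eta}\le\sup_{\mathcal H(\eta,L)}(\xi-\theta_n)\le C_Ln^{-2\eta}$. Hence $\sup_{\mathcal H(\eta,L)}\mathbb E|\xi_n-\xi|=O(n^{-1/2})$ if and only if $\eta\ge1/4$.*

*(3) For fixed $P$ with $\xi<1$, $(\xi_n-\xi)/\mathrm{sd}(\xi_n)$ is asymptotically standard normal if and only if $\sum_{|j|>m}\xi^{(j)}=o(m^{-1/2})$.*

By (1), a test of $\xi\le\xi_0$ based on $\xi_n$ needs no regularity to keep its level. By (2), the $n^{-1/2}$ separation rate of [1, Theorem 4.1] is attained down to smoothness $1/4$, the familiar threshold for quadratic functionals [2]. The bias bound of [1] needs a Hölder exponent above $1/2$.

## Appendix A: Proofs of main results

Regard $[0,1)$ as a circle. Let $Z_i=(X_i,Y_i)$, and list these points in cyclic order as $Z_{(1)},\dots,Z_{(n)},Z_{(n+1)}=Z_{(1)}$. Write $Z_i^-$ for the predecessor of $Z_i$.

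For a statistic $S$, let $S^j$ be its value after $Z_j$ is replaced by an independent copy $Z_j'$, and put $\Delta_jS=S-S^j$. We use three standard inequalities:

- Efron–Stein: $\operatorname{Var}S\le\frac12\sum_j\mathbb E(\Delta_jS)^2$.
- McDiarmid: $\mathbb P(S-\mathbb ES\ge t)\le e^{-2t^2/n}$ if all $|\Delta_jS|\le1$.
- Dvoretzky–Kiefer–Wolfowitz (DKW): the uniform error of an empirical distribution function has $L^2$ norm at most $Cn^{-1/2}$.

For functions on the circle define
$$K^\pm g(x)=\int_0^\infty ne^{-nu}g(x\pm u)\,du .$$
These operators are adjoint to each other and preserve integrals. Their Fourier multipliers $(1\mp2\pi \mathrm ij/n)^{-1}$ have real part and squared modulus both equal to $(1+(2\pi j/n)^2)^{-1}$. Hence, for real $g$,
$$K^++K^-=2K^-K^+,\qquad\langle g,K^\pm g\rangle=\|K^+g\|^2=\|K^-g\|^2.\tag{A.1}$$

Let $P_x^\pm$ be the result of applying $K^\pm$ to $x\mapsto P_x$. Let $X$ be uniform and, given $X=x$, let $Y,Y',Y^-,Y^+$ be independent with laws $P_x,P_x,P_x^-,P_x^+$.

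The distance from $X_1$ to its predecessor is independent of $Z_1$ and has density $(n-1)(1-u)^{n-2}\le ne^{-(n-2)u}$. So its law is within $C/n$ in total variation of the exponential law with mean $1/n$. Consequently
$$d_{TV}\big((X_1,Y_1,Y_1^-),(X,Y,Y^-)\big)\le C/n.\tag{A.2}$$

### A.1 Proof of Theorem 2.1

For a bounded measurable function $\phi$ of two points, and $z=(x,y)$, put
$$F_\phi=\sum_{i=1}^n\phi(Z_{(i)},Z_{(i+1)}),\qquad\bar\phi(w,x)=\int\phi(w,(x,y))P_x(dy),\qquad v(w,\cdot)=K^+\bar\phi(w,\cdot),$$
$$H(w,z)=\phi(w,z)+v(z,x)-v(w,x),\qquad\tau^2=n\operatorname{Var}H(Z_1^-,Z_1).$$
The following general theorem is proved in Appendix B.

**Theorem A.1.** *If $|\phi|\le\kappa$ and $\sum_j\mathbb E(\Delta_j(S-F_\phi))^2\le\kappa^2$, then $|\mathrm{sd}(S)-\tau|\le C\kappa$. If also $\mathrm{sd}(S)>0$, then*
$$\mathfrak D\Big(\frac{S-\mathbb ES}{\mathrm{sd}(S)}\Big)\le\frac{C\kappa}{\mathrm{sd}(S)}.$$

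To apply it, let $\chi(t;y,y')=\mathbf 1\{y\wedge y'<t\le y\vee y'\}$ and $h(t)=\mathbb E\chi(t;Y^-,Y)$. Put
$$\phi_0\big((x',y'),(x,y)\big)=\int\chi(t;y',y)\mu(dt)+h(y),\qquad A^\circ=\frac1n\sum_{i<n}|r_{i+1}-r_i|,\qquad A=A^\circ+\frac{|r_n-r_1|}n.$$

**Lemma A.1.** *For any $\mu$:*

*(i) $|\Delta_1A|+|\Delta_1A^\circ|\le C$, $\ \|\Delta_1(A^\circ-F_{\phi_0})\|_2\le Cn^{-1/2}$, and $|\mathbb EA^\circ-n\int h\,d\mu|\le C$.*

*(ii) There is $\phi$ with $|\phi|\le C_\beta$ and $\|\Delta_1(n\xi_n-F_\phi)\|_2\le C_\beta n^{-1/2}$.*

The lemma is proved in Appendix D. Theorem 2.1 follows from part (ii), symmetry in the observations, and Theorem A.1 with $S=n\xi_n$. ∎

### A.2 Proof of Theorem 2.2

Now $Y$ and $Y^-$ are uniform. Put $\rho(t)=\|K^+a_t\|^2$, so that $\theta_n=6\int\rho$. By (A.1),
$$h(t)=2t-2\langle t+a_t,\,t+K^-a_t\rangle=2t(1-t)-2\rho(t).$$
Integrating, and repeating the computation with $Y'$ in place of $Y^-$, gives
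$$\varepsilon:=\mathbb E|Y-Y^\pm|=\int h=\frac{1-\theta_n}3,\qquad\varepsilon_0:=\mathbb E|Y-Y'|=\frac{1-\xi}3\le\varepsilon .$$
Since $n(1-\xi_n)=3n^2A^\circ/(n^2-1)$, Lemma A.1(i) gives part (i).

Apply Theorem A.1 to $A^\circ$ and $\phi_0$, and use (A.2). This gives
$$|\sigma_n-3\sqrt n\,\mathrm{sd}(\mathsf H)|\le C,\tag{A.3}$$
where
$$\mathsf H=\mathbb E\big[\,|Y^--Y|+|Y-Y^+|-|Y^--Y^+|\ \big|\ X,Y,Y^-\big]+h(Y).$$
The variance of $\mathsf H$ is estimated in Appendix B.

**Theorem A.2.** *(a) $|\operatorname{Var}\mathsf H-2/45|\le C\theta_n$. (b) $\operatorname{Var}\mathsf H\ge c\varepsilon^3$. (c) $\operatorname{Var}\mathsf H\ge c\varepsilon_0^3/\varepsilon$.*

Let $s_n=\sigma_n/\sqrt{2n/5}$. By (A.3) and (a),
$$|s_n-1|\le C(\theta_n+n^{-1/2}).\tag{A.4}$$
The variable in part (ii) is $s_nW_n$ plus a constant of size $O(n^{-1/2})$. If the right side of (A.4) is at most $1/2$, part (ii) follows from Theorem 2.1. Otherwise it is trivial, because that variable has bounded second moment.

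By (b) and (c), $\operatorname{Var}\mathsf H\ge c(\varepsilon^3)^{1/4}(\varepsilon_0^3/\varepsilon)^{3/4}=c\varepsilon_0^{9/4}$. Hence
$$\sigma_n\ge c\sqrt n\max\big\{(1-\xi)^{9/8},(1-\theta_n)^{3/2}\big\}-C.\tag{A.5}$$
Since $\mathfrak D(W_n)\le3$, Theorem 2.1 gives $\mathfrak D(W_n)\le C/(1+\sigma_n)$. Part (iii) follows. ∎

### A.3 Proof of Theorem 2.4

We may assume $n$ is large. Fix a small constant $c_1>0$. If $\theta_n>c_1$, then both terms being compared are $1-O(1/n)$, by Chebyshev's inequality.

If $\theta_n\le c_1$, then $s_n\in[1/2,2]$. With $u=\sqrt{5n/2}\,\theta_n-z_\alpha$, Theorems 2.1 and 2.2(i) give $\mathrm{pow}_n=\Phi(u/s_n)+O(n^{-1/2})$. By (A.4),
$$|\Phi(u/s_n)-\Phi(u)|\le C|s_n-1|\,|u|e^{-u^2/8}\le C_\alpha n^{-1/2}(1+|u|)|u|e^{-u^2/8}\le C_\alpha n^{-1/2}.\qquad∎$$

### A.4 Proof of Theorem 4.1

Part (1) follows from $\mathbb E\xi_n\le\xi+C/n$, the bound $|\Delta_j\xi_n|\le C/n$, and McDiarmid's inequality.

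For (2), identity (A.1) gives
$$\xi-\theta_n=3\int_0^\infty ne^{-nu}\iint\big(a_t(x+u)-a_t(x)\big)^2dt\,dx\,du .$$
For $u\le1$ we have $\int_0^{1-u}(g(x+u)-g(x))dx\le u$. By Jensen's inequality the double integral is at most $L^2u^{2\eta}+u$, a bound that is trivial for $u>1$. So $\xi-\theta_n\le3L^2n^{-2\eta}+3/n$.

For the lower bound use (3.1) with $m=n$ and $p=\min\{1/2,L/(2\pi)\}n^{-\eta}$. This law lies in $\mathcal H(\eta,L)$ with $g(x)=x$. The last claim of (2) follows from Theorem 2.2(i) and $\operatorname{Var}\xi_n\le C/n$.

In (3), $\mathrm{sd}(\xi_n)\asymp n^{-1/2}$ by (A.3) and (A.5). So the convergence holds exactly when $\xi-\theta_n=o(n^{-1/2})$. With the decreasing function $T(s)=\sum_{|j|>s}\xi^{(j)}$,
$$\xi-\theta_n\asymp\sum_j\xi^{(j)}\min(1,j^2/n^2)=n^{-2}\int_0^n2sT(s)\,ds\ge T(n).$$
This is $o(n^{-1/2})$ if and only if $T(s)=o(s^{-1/2})$. ∎

## Appendix B: Proofs of Theorems A.1 and A.2

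### B.1 Proof of Theorem A.1

By scaling, take $\kappa=1$. Write $F=F_\phi$, $R=S-F$ and $\sigma=\mathrm{sd}(S)$. Since $\sigma,\tau\le C\sqrt n$, we may assume $n\ge20$. Subtract a constant from $H$ so that $\mathbb EH(Z_1^-,Z_1)=0$. Then $|H|\le6$.

Let $q$ be a bounded function of three points. For a location $z$, write $q(z)=q(z^-,z,z^+)$, where $z^\pm$ are the sample points adjacent to $z$. Write $q_j(z)$ for the same quantity with $Z_j$ deleted from the sample. A function of two points, such as $H$, is evaluated at $(z^-,z)$. Put
$$\Sigma q=\sum_jq_j(Z_j),\qquad Iq=\int q(z)P(dz),\qquad I_jq=\int q_j(z)P(dz).$$
For each $z$, at most two indices $j$ have $q_j(z)\ne q(z)$. Therefore
$$\sum_j|I_jq-Iq|\le4\|q\|_\infty,\qquad|\mathbb E\Sigma q-n\mathbb EIq|\le4\|q\|_\infty.\tag{B.1}$$

**Lemma B.1.** *If $n\ge10$, $g$ is bounded and $|q(z^-,z,z^+)|\le g(z^-,z)$, then $\operatorname{Var}(\Sigma q)\le C\,\mathbb E\Sigma (g^2)$ and $\operatorname{Var}(nIq)\le Cn\,\mathbb EI(g^2)$.*

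The lemma is proved in Appendix D. Its second bound relies on $g$ not depending on $z^+$, which is why $H$ is built from the predecessor alone.

**Step 1: a pathwise identity.** We have $\partial_xv(w,x)=n(v(w,x)-\bar\phi(w,x))$ almost everywhere. Let $w,w'$ be consecutive sample points at positions $s,s'$. Integrating over the arc between them gives
$$H(w,w')-n\int_{x\in(s,s')}H(w,z)P(dz)=\phi(w,w')+v(w',s')-v(w,s)-n\int_{x\in(s,s')}v(z,x)P(dz)$$
for the uncentred $H$. Summing around the circle,
$$\Sigma H-nIH=F-n\int v(z,x)P(dz).$$
Centring $H$ does not change the left side.

Let $U_j=H_j(Z_j)-I_jH$ and $U=\sum_jU_j$. Then $\mathbb EU=0$, so (B.1) gives $|F-\mathbb EF-U|\le C$. By Efron–Stein applied to $R$,
$$R_0:=S-\mathbb ES-U\quad\text{satisfies}\quad\|R_0\|_2\le C.\tag{B.2}$$

**Step 2: the variance.** We have $n\mathbb EU_1^2=\tau^2-n\operatorname{Var}(I_1H)$. This is $\tau^2+O(1)$, by Lemma B.1 for $n-1$ points.

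Let $\mathbb E_j$ denote integration over $Z_j$. For $j=1,2$, let $e_j$ be $H_j(Z_j)$ minus its value with both $Z_1$ and $Z_2$ deleted from the sample. Then $U_1-(1-\mathbb E_1)e_1$ does not depend on $Z_2$, and symmetrically for $U_2$. Hence
$$\mathbb EU_1U_2=\mathbb E\big[(e_1-\mathbb E_1e_1)(e_2-\mathbb E_2e_2)\big].$$
If $e_1\ne0$, then $Z_2$ is the predecessor of $Z_1$; if $e_2\neq0$, the reverse holds. So $e_1e_2=0$.

Let $\ell_j$ be the length of the gap of $X_3,\dots,X_n$ that contains $X_j$. Both $e_1$ and $e_2$ vanish unless $X_1$ and $X_2$ lie in the same gap. Thus $\mathbb E_1|e_j|\le C\ell_2$ and $\mathbb E_2|e_j|\le C\ell_1$, which gives $|\mathbb EU_1U_2|\le C\,\mathbb E\ell_1^2\le Cn^{-2}$.

We conclude that $\mathbb EU^2=\tau^2+O(1)$, and (B.2) yields $|\sigma-\tau|\le C$. For the distance bound we may now assume $\sigma\ge1$, so that $\tau\le C\sigma$.

**Step 3: the exchangeable pairs.** Let $\mathbf Z$ denote the sample, and put
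$$D_j=H_j(Z_j)-H_j(Z_j'),\qquad D_j^*=|H_j(Z_j)|+|H_j(Z_j')|,$$
$$V=\tfrac12\sum_j\mathbb E[D_j\Delta_jF\mid\mathbf Z],\qquad V^*=\tfrac12\sum_j\mathbb E[D_j^*\Delta_jF\mid\mathbf Z].$$
Swapping $Z_j$ and $Z_j'$ changes the sign of $D_j$ and fixes $D_j^*$. Also $\mathbb E[D_j\mid\mathbf Z]=U_j$. So $\mathbb EV^*=0$ and $\mathbb EV=\mathbb E[UF]=\sigma^2+O(\sigma)$.

Let $\gamma(z^-,z,z^+)=\phi(z^-,z)+\phi(z,z^+)-\phi(z^-,z^+)$. Then $\Delta_jF=\gamma_j(Z_j)-\gamma_j(Z_j')$. Expanding and using (B.1),
$$2V=\Sigma(H\gamma)-\Sigma H\cdot I\gamma-nIH\cdot\tfrac1n\Sigma\gamma+nI(H\gamma)+O(1),$$
$$2V^*=\Sigma(|H|\gamma)-\Sigma|H|\cdot I\gamma+nI|H|\cdot\tfrac1n\Sigma\gamma-nI(|H|\gamma)+O(1).$$

If $|q|\le3|H|$, then Lemma B.1 and (B.1) show that $\Sigma q$ and $nIq$ have standard deviation at most $C\sigma$. Their means are at most $C\sigma\sqrt n$ in absolute value. The variables $I\gamma$ and $\frac1n\Sigma\gamma$ are bounded by $3$ and have standard deviation at most $Cn^{-1/2}$. Since $\mathrm{sd}(T_1T_2)\le\|T_2\|_\infty\mathrm{sd}(T_1)+|\mathbb ET_1|\,\mathrm{sd}(T_2)$, we obtain
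$$\|V-\sigma^2\|_2+\|V^*\|_2\le C\sigma.\tag{B.3}$$

Define $\tilde V,\tilde V^*$ in the same way with $S$ in place of $F$. The change in $L^1$ is at most $\sum_j\mathbb E[D_j^*|\Delta_jR|]\le2\tau$, by Cauchy–Schwarz. Hence
$$\mathbb E|\tilde V-\sigma^2|+\mathbb E|\tilde V^*|\le C\sigma.\tag{B.4}$$

**Step 4: Stein's equation.** Let $W=(S-\mathbb ES)/\sigma$. Antisymmetry gives $\mathbb E[Uf(W)]=\frac12\sum_j\mathbb E[D_j(f(W)-f(W^j))]$. Therefore
$$\mathbb E[Wf(W)-f'(W)]=\sigma^{-1}\mathbb E[R_0f(W)]+\mathbb E[(\sigma^{-2}\tilde V-1)f'(W)]+\mathcal E(f'),\tag{B.5}$$
where
$$\mathcal E(g)=\frac1{2\sigma}\sum_j\mathbb E\Big[D_j\int_{W^j}^W(g(u)-g(W))\,du\Big].$$

Let $\varphi$ be the indicator of a half-line $(-\infty,x]$, or a $1$-Lipschitz function. The equation $f'(w)-wf(w)=\varphi(w)-\int\varphi\,d\Phi$ has a solution with $|f|\le2$ and $|f'|\le1$. In the first case $wf(w)$ is increasing and bounded by $1$ in absolute value. In the second case $|f''|\le2$. See [7, Lemmas 2.3 and 2.4]. By (B.2) and (B.4), the first two terms on the right of (B.5) are $O(1/\sigma)$.

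For bounded nondecreasing $g$, the symmetry of $D_j^*\ge|D_j|$ gives
$$|\mathcal E(g)|\le\frac1{2\sigma}\sum_j\mathbb E\big[D_j^*\,\Delta_jW\,(g(W)-g(W^j))\big]=\frac2{\sigma^2}\mathbb E[\tilde V^*g(W)]\le\frac{C\|g\|_\infty}\sigma .$$
In the indicator case $f'$ is a difference of two such functions. So $d_K(W)\le C/\sigma$.

In the Lipschitz case,
$$|\mathcal E(f')|\le\sigma^{-3}\sum_j\mathbb E\big[D_j^*\big((\Delta_jF)^2+(\Delta_jR)^2\big)\big]\le\sigma^{-3}\big(4\operatorname{Cov}(V^*,F)+12\big)\le C/\sigma,$$
by symmetry and (B.3). So $d_W(W)\le C/\sigma$. ∎

### B.2 Proof of Theorem A.2

**Part (a).** Let $\psi_t(y)=\mathbf 1\{y\le t\}-t$ and
$$k(w,y)=-2\int_0^1\psi_t(w)\psi_t(y)dt=|w-y|+w(1-w)+y(1-y)-\tfrac23 .$$
Put $b_x(y)=\int k(w,y)P_x(dw)=-2\int\psi_t(y)a_t(x)dt$. Let $a^\pm,b^\pm$ be obtained by applying $K^\pm$ in the variable $x$, and let $s^\pm(x)^2=\int a_t^\pm(x)^2dt$. Then
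$$\|b_x^\pm\|_\infty\le2s^\pm(x),\qquad\partial_yb_x^\pm(y)=2a_y^\pm(x),\qquad\int s^\pm(x)^2dx=\theta_n/6,\tag{B.6}$$
while $b_x$ and $\partial_yb_x$ are bounded by $2$. Substituting into the definition of $\mathsf H$,
$$\mathsf H-\tfrac23=k(Y^-,Y)+b_X^+(Y)-b_X^+(Y^-)-2\rho(Y).\tag{B.7}$$

All terms are bounded and $\mathbb E|\rho(Y)|=\theta_n/6$. So dropping the last term changes the variance by $O(\theta_n)$. Next, $\mathbb Ek(Y^-,Y)=-\theta_n/3$, and the $b^+$ terms have second moments $O(\theta_n)$. It remains to estimate $\mathbb Ek^2$ and two cross terms.

We have $\int\psi_s\psi_t\,dP_x=s\wedge t-st+d_{s,t}(x)$, where $d_{s,t}=a_{s\wedge t}-sa_t-ta_s$ has integral zero in $x$. By (A.1),
$$\mathbb Ek(Y^-,Y)^2=4\iint\big[(s\wedge t-st)^2+\|K^+d_{s,t}\|^2\big]ds\,dt\in\big[\tfrac2{45},\tfrac2{45}+C\theta_n\big].\tag{B.8}$$

The first cross term is $\mathbb E[k(Y^-,Y)b_X^+(Y)]=\mathbb E[b_X^-(Y)b_X^+(Y)]$, which is $O(\theta_n)$ by (B.6). Integration by parts turns the second into
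$$\mathbb E[b_X(Y^-)b_X^+(Y^-)]=\iint b_x(w)b_x^+(w)\,dx\,dw-\iint\partial_w(b_xb_x^+)(w)\,a_w^-(x)\,dw\,dx .$$
By (A.1), the first integral equals $\iint(b^+)^2=O(\theta_n)$. In the second, the derivative is bounded by $C(s^+(x)+|a_w^+(x)|)$, so Cauchy–Schwarz gives $O(\theta_n)$. This proves (a).

**Part (b).** Write $[y,y']$ for the interval between $y$ and $y'$, in either order. Then
$$\mathsf H=2\,\mathbb E\big[\operatorname{dist}(Y,[Y^-,Y^+])\mid X,Y,Y^-\big]+h(Y).\tag{B.9}$$
The first term lies between $0$ and $2|Y-Y^-|$. Also $0\le h(t)\le2t$ and $\mathbb Eh(Y)=\varepsilon$. In particular $\varepsilon\le\mathbb E\mathsf H\le3\varepsilon$.

By (A.1), the form
$$\Pi(\mathcal A,\mathcal B)=\tfrac12\mathbb P(Y\in\mathcal A,Y^-\in\mathcal B)+\tfrac12\mathbb P(Y\in\mathcal A,Y^+\in\mathcal B)=\int P_x^+(\mathcal A)P_x^+(\mathcal B)\,dx$$
satisfies the Cauchy–Schwarz inequality. Take $\mathcal A=[0,\varepsilon/8]$ and $\mathcal B=[0,5\varepsilon]$.

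The event $\{Y\in\mathcal A,\ Y^-\notin\mathcal B,\ P_X^+(\mathcal B)\le1/2\}$ has probability at least $\varepsilon/8-4\Pi(\mathcal A,\mathcal B)$. On it $\mathsf H\ge4\varepsilon$. This proves (b) if $\Pi(\mathcal A,\mathcal B)\le\varepsilon/64$. Otherwise
$$\mathbb P(Y,Y^-\in\mathcal A)=\Pi(\mathcal A,\mathcal A)\ge\frac{\Pi(\mathcal A,\mathcal B)^2}{\Pi(\mathcal B,\mathcal B)}\ge\frac{(\varepsilon/64)^2}{5\varepsilon}.$$
On this event $\mathsf H\le\varepsilon/2$, and (b) follows again.

**Part (c).** Assume $\varepsilon_0>0$. We first confine the conditional spread of $Y$ to intervals of mean length $O(\varepsilon)$. Let $Q_x=(P_x^-+P_x^+)/2$. For $p<1/2$ let
$$J_x(p)=[q_1-6\varepsilon,\,q_2+6\varepsilon],\qquad q_1=\inf\{t:Q_x[0,t]\ge p\},\quad q_2=\sup\{t:Q_x[t,1]\ge p\}.$$
For every $y$ we have $p(q_2-q_1)\le\int|w-y|Q_x(dw)$. Hence $\mathbb E|J_X(p)|\le(12+1/p)\varepsilon$. For $|u|\le1/n$ we have $Q_{x+u}\ge e^{-1}Q_x$, and so
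$$J_x(1/4)\subset J_{x+u}(1/12).\tag{B.10}$$

Let $d=\operatorname{dist}(Y,J_X(1/4))$. If $d>0$, each of $P_X^\pm$ gives mass at least $1/2$ to one and the same half-line at distance $d+6\varepsilon$ from $Y$. By (B.9), $\mathsf H\ge d+6\varepsilon$ with conditional probability at least $1/2$. Thus
$$\operatorname{Var}\mathsf H\ge\tfrac12\mathbb E[(d+3\varepsilon)^2;d>0]\ge3\varepsilon\,\mathbb Ed .$$
This proves (c) if $\mathbb Ed\ge\varepsilon_0/4$. Assume the contrary. Then $\mathbb E|[Y,Y']\cap J_X(1/4)|\ge\varepsilon_0-2\mathbb Ed\ge\varepsilon_0/2$.

Let $\Gamma_x(s,t)=\operatorname{Cov}(\mathbf 1\{Y\le s\},\mathbf 1\{Y\le t\}\mid X=x)$ and $\Gamma^-=K^-\Gamma$. The last inequality says that $\int\!\int_{J_x(1/4)}\Gamma_x(t,t)\,dt\,dx\ge\varepsilon_0/4$. Put $J_x=J_x(1/12)$ and $\omega(x)=\int_{J_x}\Gamma_x^-(t,t)dt$. By (B.10),
$$\int\omega(x)dx\ge(1-e^{-1})\varepsilon_0/4.\tag{B.11}$$

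Given $X=x$, $\mathsf H$ equals $-2\int_0^1\mathbf 1\{Y^-\le t\}\mathbf 1\{Y\le t\}dt$ plus a function of $Y$ and a function of $Y^-$. The second-order term of its Hoeffding decomposition has variance $4\iint\Gamma_x\tilde\Gamma_x$, where $\tilde\Gamma_x$ is the analogue of $\Gamma_x$ for $P_x^-$. The kernel $\Gamma_x$ is positive semidefinite, and so is $\tilde\Gamma_x-\Gamma_x^-$, by the law of total covariance. Using (A.1),
$$\operatorname{Var}\mathsf H\ge4\iiint\Gamma_x\Gamma_x^-\,ds\,dt\,dx=4\iiint(\Gamma_x^-)^2\,ds\,dt\,dx.\tag{B.12}$$

Fix $x$ with $\omega(x)>0$, and let $\lambda=\omega(x)/|J_x|\le1$. The bound $|\Gamma_x(s,t)-\Gamma_x(t,t)|\le|P_x[0,s]-P_x[0,t]|$ passes to $\Gamma^-$ and $P^-$ by averaging. Split $J_x$ into at most $3/\lambda$ intervals $J_{x,i}$, on each of which $P_x^-[0,t]$ varies by at most $\lambda/2$. With $g(t)=(\Gamma_x^-(t,t)-\lambda/2)_+$,
$$\iint(\Gamma_x^-)^2\ge\sum_i|J_{x,i}|\int_{J_{x,i}}g^2\ge\sum_i\Big(\int_{J_{x,i}}g\Big)^2\ge\frac\lambda3\Big(\frac{\omega(x)}2\Big)^2=\frac{\omega(x)^3}{12|J_x|}.$$
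The inequalities of Hölder and Jensen give $\int\omega^3/|J_x|\,dx\ge(\int\omega)^3/\int|J_x|\,dx$. Now (B.11), (B.12) and $\int|J_x|\,dx\le24\varepsilon$ prove (c). ∎

## Appendix C: Proof of Theorem 2.3

**Part (i).** Let $W=-W_n$ be the standardized $A^\circ$. We first compute its third moment.

For $i\ne j$ write $|i-j|/n=k_{ij}+u_i+u_j$, and set $k_{ii}=0$. Choose the $u_i$ so that each row of $(k_{ij})$ sums to zero. Then $k_{ij}=k(i/n,j/n)+O(1/n)$ for $i\ne j$. With $r_{n+1}=r_1$ we have $\bar A:=A-\mathbb EA=\sum_{i=1}^nk_{r_ir_{i+1}}$, and $(r_i)$ is a uniform permutation.

Expand $\mathbb E\bar A^3$ over triples of edges of the $n$-cycle. There are $O(n^{v-e})$ triples with $e$ distinct edges and $v$ vertices. Each has expectation $O(n^{-v})$ times a sum over injective labellings of its vertices.

By inclusion–exclusion, that sum is a bounded combination of unrestricted sums for multigraphs obtained by merging vertices. These vanish if there is a loop or a vertex of degree one. Only the triple edge survives, contributing $O(n^2)$, together with the triangle when $e=3$, contributing $O(n^3)$. So the triples with $e\ge2$ contribute $O(1)$ in total, and
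$$\mathbb E\bar A^3=n\iint k^3+O(1),\qquad\iint k^3=-8\iiint\Big(\int\psi_s\psi_t\psi_u\,dy\Big)^2ds\,dt\,du<0 .$$
The inequality is strict because $\int\psi_t^3\,dy=t(1-t)(1-2t)$.

The term $A-A^\circ$ is bounded, and cyclic symmetry gives $\operatorname{Cov}(\bar A^2,A-A^\circ)=\mathbb E\bar A^3/n$. So the third central moment of $A^\circ$ is $n\iint k^3+O(\sqrt n)$. Hence $\sqrt n\,\mathbb EW^3$ has a nonzero limit.

Here $\sigma\asymp\sqrt n$ and $|\Delta_jW|\le Cn^{-1/2}$, so each moment of $W$ is bounded in $n$. Also $\|\tilde V-V\|_2\le C\sum_j\|\Delta_jR\|_2\le C\sqrt n$. By (B.2) and (B.3), the right side of (B.5) is therefore $O(n^{-1/2})$ for $f(w)=w^je^{\mathrm itw}$, $0\le j\le3$, $|t|\le1$.

Put $\Psi(t)=\mathbb Ee^{\mathrm itW}$. We have shown that $\Psi'+t\Psi$ and its first three derivatives are $O(n^{-1/2})$ on $[-1,1]$. Solving this differential equation, $G_n(t)=\sqrt n(\Psi(t)-e^{-t^2/2})$ is bounded in $C^4[-1,1]$.

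Suppose that $\sqrt n\,d_K(W)$ or $\sqrt n\,d_W(W)$ tends to zero along a subsequence. The Fourier transform of a smooth compactly supported function is Lipschitz and of bounded variation, so $G_n\to0$ as a distribution. By Arzelà–Ascoli, $G_n\to0$ in $C^3[-1,1]$. This contradicts $|G_n'''(0)|=\sqrt n|\mathbb EW^3|\not\to0$.

**Part (ii).** Take (3.1) with $m=1$ and small fixed $p$. As $n\to\infty$, we may replace $Y^-$ by $Y'$ and $b^+$ by $b$ in (B.7). Here $b$ is $p$ times a fixed function, and $\rho=O(p^2)$. In the limit:

- $\operatorname{Var}k(Y',Y)\ge2/45-O(p^4)$, by (B.8).
- $b_X(Y)-b_X(Y')$ has variance $cp^2$, and is uncorrelated with $k(Y',Y)$ by symmetry.
- All covariances involving $\rho(Y)$ are $O(p^3)$, since $\mathbb E[k(Y',Y)\mid X,Y]=b_X(Y)$.

By (A.3) and Theorem 2.2, $\sqrt n(\xi_n-\theta_n)$ has a centred normal limit with variance at least $2/5+c\,\xi$. This proves (ii).

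**Parts (iii) and (iv).** Take integers $m,M\to\infty$ with $m/n\to0$ and $n/(mM)\to0$. Let $\zeta$ be uniform on $[0,1]$ and independent of $X$, and put
$$Y^0=\frac{\lfloor M(mX\bmod1)\rfloor+\zeta}M .$$
Fix $\lambda\ge1$, and mark each observation independently with probability $\lambda/n$. Let $Y=(Y^0+1/2)\bmod1$ for marked observations, and $Y=Y^0$ otherwise. Then $Y$ is uniform, and $1-\xi=3\mathbb E|Y-Y'|\ge(1-\lambda/n)^2/M$.

Let $A_0$ be the statistic $A$ computed from the responses $Y_i^0$. Let $\Lambda$ be the number of marks, which is independent of $A_0$.

**Lemma C.1.** *We have $\mathbb EA_0\sim2m$, $\ \|A^\circ-(A_0+\Lambda-1)\|_2\to0$, and*
$$\operatorname{Var}A_0\le C\Big(\frac1n+\frac{m^3}{n^2}+\frac{n^2}{mM^3}\Big).$$

For (iii), take $m=\lceil n^{1/2}\rceil$, $M=\lceil n^{2/3}\rceil$ and $\lambda=s^2/9$. Then $\operatorname{Var}A_0\to0$, so $\sigma_n\to s$ and $-W_n$ converges to a standardized Poisson$(\lambda)$ variable. This limit lives on a lattice of span $3/s$, so both of its distances to normality are at least $c/s$. Both distances are lower semicontinuous under weak convergence, which proves (iii).

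In (iv), sufficiency is Theorem 2.2(iii). For necessity, fix any $L\ge1$, and take $\lambda=1$, $m=\lceil Ln^{2/3}\rceil$ and $M=\lfloor n^{4/9}/(2L)\rfloor$. For large $n$,
$$1-\xi\ge Ln^{-4/9},\qquad1-\theta_n=(6+o(1))\,m/n\ge Ln^{-1/3},\qquad\operatorname{Var}A_0\le C_L .$$
So $\mathrm{sd}(A^\circ)$ stays bounded away from $0$ and $\infty$. Every subsequential limit of $-W_n$ then has a non-degenerate scaled Poisson law as a convolution factor. By Cramér's theorem, every convolution factor of a normal law is normal. Hence $\liminf_n\mathfrak D(W_n)>0$.

If $n^{4/9}\delta_n$, respectively $n^{1/3}\delta_n$, is at most $L$ along a subsequence, these laws show that the corresponding supremum does not tend to zero. ∎

## Appendix D: Proofs of lemmas

### D.1 Proof of Lemma A.1

*Part (i).* Let $N(t)=\sum_{i=1}^n\chi(t;Y_{(i)},Y_{(i+1)})$ count the crossings of level $t$. Then
$$A=\frac1n\sum_iN(Y_i),\qquad F_{\phi_0}=\int N\,d\mu+\sum_ih(Y_i).$$
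The function $\Delta_1N$ is a signed sum of at most six indicators of intervals. So $|\Delta_1A|\le C$ and $\operatorname{Var}N(t)\le Cn$. By (A.2), $|\mathbb EN(t)-nh(t)|\le C$. Now
$$\Delta_1(A-F_{\phi_0})=\Big[\frac1n\sum_{i\ge2}(\Delta_1N)(Y_i)-\int\Delta_1N\,d\mu\Big]+\Big[\frac{N(Y_1)}n-h(Y_1)\Big]-\Big[\frac{N^1(Y_1')}n-h(Y_1')\Big].$$
The first bracket is $O(n^{-1/2})$ in $L^2$ by DKW. For the second, $N(Y_1)=N^1(Y_1)+O(1)$ and $N^1$ is independent of $Y_1$. So it too is $O(n^{-1/2})$ in $L^2$, and the third has the same law. The same observation gives $\mathbb EA=\mathbb EN(Y_1)=n\int h\,d\mu+O(1)$.

Finally, $A-A^\circ$ lies in $[0,1]$. It changes by at most $1/n$ unless $X_1$ or $X_1'$ is the smallest or largest value in its sample, which has probability at most $4/n$. So $\|\Delta_1(A-A^\circ)\|_2\le Cn^{-1/2}$.

*Part (ii).* Let
$$B=n^{-2}\sum_il_i(n-l_i)=n^{-2}\sum_{i,j,j'}\mathbf 1\{Y_j<Y_i\le Y_{j'}\}.$$
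Then $\mathbb EB=n\beta+O(1)$ and $|\Delta_1B|\le3$. Let $g$ be the sum of the three one-variable projections of this kernel. Given $Y_1$, the terms in which index $1$ occurs once form three bounded V-statistics of the other observations. Terms in which it occurs more often total $O(1/n)$. Hence $\|\Delta_1B-g(Y_1)+g(Y_1')\|_2\le Cn^{-1/2}$.

Let $S=2n(1-\xi_n)$. It equals $nA^\circ/B$ when $B>0$, and $|S|\le n^4$ always. By McDiarmid's inequality, $B$ and $B^1$ exceed $n\beta/2$ outside an event of probability at most $C_\beta e^{-c_\beta n}$, which is negligible. Off that event,
$$\Delta_1S=\frac nB\,\Delta_1A^\circ-\frac{n(A^\circ)^1}{BB^1}\,\Delta_1B .$$
There the two coefficients are within $C_\beta n^{-1/2}$ in $L^2$ of $1/\beta$ and $\mathbb EA^\circ/(n\beta^2)$. So (ii) holds with
$$-2\phi(w,z)=\frac{\phi_0(w,z)}\beta-\frac{\mathbb EA^\circ}{n\beta^2}\,g(y).\qquad∎$$

### D.2 Proof of Lemma B.1

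We first show that $\operatorname{Var}(\Sigma q)\le C\,\mathbb E\Sigma(q^2)$ for every bounded $q$. Splitting into positive and negative parts, assume $q\ge0$.

For a cyclically ordered triple, let $\ell$ be the length of its arc. Consecutive triples have intensity
$$d\nu=n(n-1)(n-2)(1-\ell)^{n-3}dP^{\otimes3}.$$
Under the probability measure $\nu/n$, $\ell$ is Beta$(2,n-2)$.

Each consecutive triple shares points with five such triples, including itself. Pairs that share no point have disjoint arcs, and intensity $n(n-1)\cdots(n-5)(1-\ell-\ell')^{n-6}$ with respect to $P^{\otimes 6}$. Use $1-\ell-\ell'\le(1-\ell)(1-\ell')$, and put $w=(1-\ell)^{-3}$. Then
$$\operatorname{Var}(\Sigma q)\le5\int q^2d\nu+\Big(\int qw\,d\nu\Big)^2-\Big(\int q\,d\nu\Big)^2\le\big(5+\|w-1\|_{L^2(\nu)}\|w+1\|_{L^2(\nu)}\big)\int q^2d\nu .$$
Since $w-1\le3\ell w$, the two norms are at most $Cn^{-1/2}$ and $Cn^{1/2}$. This proves the claim, and with it the first bound.

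For the second bound, write $nIq=\sum_i\tilde q(Z_{(i)},Z_{(i+1)})$, where $\tilde q$ is $n$ times the integral of $q$ over the arc between the two points. Condition on $Z_1$. The distance $\ell$ to its successor satisfies $\mathbb P(\ell>u)=(1-u)^{n-1}$.

Let $G(u)$ be the integral of $g(Z_1,z)P(dz)$ over the arc $(X_1,X_1+u)$. The term $\tilde q$ for the arc starting at $Z_1$ is at most $nG(\ell)$ in absolute value. We have
$$\mathbb EG(\ell)^2=2\int_0^1GG'(1-u)^{n-1}du,\qquad\int_0^1G^2(1-u)^{n-1}du\le\frac{\mathbb EG(\ell)^2}{n-1}.$$
Cauchy–Schwarz now gives the Hardy inequality $\mathbb EG(\ell)^2\le\frac4{n-1}\mathbb E\int_0^\ell(G')^2$. After averaging over $Z_1$, Jensen's inequality and exchangeability give $\mathbb E\int_0^\ell(G')^2\le\mathbb EI(g^2)/n$. By the claim,
$$\operatorname{Var}(nIq)\le Cn^3\,\mathbb EG(\ell)^2\le Cn\,\mathbb EI(g^2).\qquad∎$$

### D.3 Proof of Lemma C.1

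Put $\kappa=n/(mM)$, and take $n$ large enough that $\kappa\le1$. We first work with the responses $Y_i^0$.

Insert the first observation $(x,y)$ among the others. Let $N_*$ be the crossing function of the others, and let $y^\pm$ be the responses of its two neighbours. Insertion raises the crossing function by $2$ on the interval between $y$ and $[y^-,y^+]$. Let $d$ be the length of this interval and $n_0$ the number of responses in its interior. Then $nA_0$ exceeds a function of the other points by $N_*(y)+2n_0+O(1)$. By Efron–Stein,
$$\operatorname{Var}A_0\le\frac Cn\big(1+\mathbb E(N_*(y)-2m)^2+\mathbb En_0^2\big).\tag{D.1}$$
Call $\lfloor mx\rfloor$ the column of a point and $\lfloor My\rfloor$ its row. Within a column, the row is nondecreasing in $x$.

*The crossing number.* Call a column irregular if, among the other points, it has none in the rows below that of $y$, or none in the rows above. Let $n_1$ count the irregular columns. Let $n_2$ count the pairs of other points that lie in the row of $y$ and share a column.

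A regular column with no such pair contains exactly one upcrossing of $y$. No upcrossing occurs in passing between two regular columns. Hence $|N_*(y)-2m|\le C(n_1+n_2)$.

A given column is irregular with probability at most $\frac2M\sum_{i\ge0}e^{-(n-1)i/(mM)}\le Cm/n$. So $\mathbb En_1^2\le m\,\mathbb En_1\le Cm^3/n$. Counting identical, overlapping and disjoint pairs gives $\mathbb En_2^2\le C(m\kappa^2+m\kappa^3+m^2\kappa^4)$. Therefore
$$\mathbb E(N_*(y)-2m)^2\le C(1+m^3/n+m^2\kappa^3)=o(m^2).\tag{D.2}$$
In particular $\mathbb EA_0=\mathbb EN_*(y)+O(1)\sim2m$.

*The count $n_0$.* Let $\ell$ be the length of the arc between the two neighbours. Given the first point and its neighbours, the remaining points are i.i.d. and conditioned to avoid that arc. So $n_0$ is binomial with success probability at most $d/(1-\ell)$. As $\mathbb P(\ell>1/2)$ is exponentially small, $\mathbb En_0^2\le C(1+n^2\mathbb Ed^2)$.

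If the arc contains no column boundary, then $d\le1/M$. In that case $d=0$ unless another point shares both the row and the column of $(x,y)$, which has probability at most $\kappa$.

Given $\ell$, the arc contains a boundary with probability at most $m\ell$. We always have $d\le m\ell+2/M$, because either one neighbour is reached without crossing a boundary, or $m\ell\ge1$. Thus $\mathbb Ed^2\le\kappa/M^2+C(m/n)^3$, and $\mathbb En_0^2$ obeys the bound in (D.2). Since $m^2\kappa^3=n^3/(mM^3)$, (D.1) gives the variance bound.

*The marks.* Let $N_0$ and $N$ be the crossing functions before and after the marked responses are shifted. Then
$$A-A_0=\frac1n\sum_i(N-N_0)(Y_i)+\frac1n\sum_i\big(N_0(Y_i)-N_0(Y_i^0)\big).$$
Only marked points contribute to the second term. By (D.2), its mean absolute value is $O(\lambda m/n)$.

With probability tending to one, no two marked points are adjacent. The neighbours of a marked point $i$ have responses within $o_P(1)$ of $Y_i^0$. So each mark adds to $N_0$ twice the indicator of an interval of length $1/2+o_P(1)$. It also removes twice the indicator of an interval of length $o_P(1)$. By DKW, the first term is $\Lambda+o_P(1)$.

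The first and last responses in the $X$-order tend to $0$ and $1$ in probability, so $A-A^\circ\to1$ in probability. Finally, $|A^\circ-A_0|\le C\Lambda+1$ and $\mathbb E\Lambda^4$ is bounded, so the convergence holds in $L^2$. ∎
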